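\documentclass[12pt,pre]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Injected power fluctuations in 1D dissipative systems: Potts spins, arbitrary rates and finite times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the solution found by Farago and Pitard [Phys. Rev. E {\bf 78}, 051114 (2008)] for the energy injected into a homogeneous zero-temperature Ising chain by a randomly flipped boundary spin. We obtain the large deviation function exactly for Potts spins with any number of colours and arbitrary bounded site-dependent rates. We prove that it holds for finite or infinite chains and from every initial state. The bulk enters only through the first-passage law of one random walker. For Ising spins started from an ordered state we also obtain the whole distribution at finite time, for Poissonian flips and for any prescribed sequence of flips. In the Poissonian and periodic cases the injected energy is, given its parity, a sum of independent Bernoulli variables. Finally we prove optimal bounds on the Fano factor and, for Ising spins, the positivity of the skewness.
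\end{abstract}
\maketitle

\section{Introduction}

A dissipative system stays active only while energy is supplied to it. The supplied power depends on the state of the system near the forcing, so it fluctuates, and its statistics carry information on the bulk \cite{AFMP}. Over long times these statistics are described by a large deviation function (ldf). Few interacting models allow one to compute it. Even for a single Brownian particle it can depend on the initial distribution \cite{F02}, so that the top eigenvalue of a tilted generator does not always give the answer.

Farago and Pitard solved one such model, the $T=0$ Glauber chain with one spin flipped at Poissonian times, first with symmetric rates \cite{FP07} and then with a uniform drift \cite{FP08}. They computed the top eigenvalue for a homogeneous Ising chain and let the length go to infinity. From plots of their formula they found that the ratio of mean to variance stays between about $0.5$ and $1.3$ and that the skewness is positive. They interpreted this with a phenomenological Bernoulli process. The effect of averaging over initial states was raised, and left open, in \cite{FP07}.

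Related exact results concern other observables. The heat exchanged by two thermostats through an Ising chain is treated in \cite{CH,BC}, and the activity of annihilating walks with pair deposition in \cite{KSZ}. Pfaffian formulas are known for persistence in the Potts chain \cite{DHP}, for the positions and exit times of coalescing and annihilating particles, including inhomogeneous walks \cite{GPTZ,FTZ}, and for complete annihilation \cite{Sn}. Stationary states of coagulation with boundary input are studied in \cite{HRS}. To our knowledge, \cite{FP08} remains the most general result on the power injected into these zero-temperature chains.

Here we remove the restrictions to two colours and to homogeneous rates, and we prove a large deviation principle for the infinite system itself, from any initial state. For two colours we go beyond large deviations and beyond Poissonian forcing. We use several known tools: the duality of the voter model \cite{Li}, the similarity between coalescence and annihilation \cite{KPWH,HOS}, the treatment of linear fermionic terms by an extra generator \cite{Co}, and the idea of \cite{FP07,FP08} of extracting the top eigenvalue from a characteristic polynomial.

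Section \ref{model} defines the model and section \ref{mean} gives the mean power. Section \ref{ldf} states the main results, and section \ref{disc} compares them with the Bernoulli model. The proofs are in the appendix (section \ref{app}).

\section{The model}\label{model}

The spins $s_0,s_1,s_2,\ldots$ take $Q\geq2$ colours. For $j\geq1$, the spin $s_j$ adopts the colour of $s_{j-1}$ at rate $a_j$ and that of $s_{j+1}$ at rate $b_j$. We assume only that $a_1>0$ and that
\begin{equation}
0\leq a_j,b_j\leq R
\end{equation}
for some constant $R$. The rates may for instance be a sample of quenched disorder. Finite chains are included: $a_N=b_N=0$ gives a fixed end and $b_N=0$ a free end.

The spin $s_0$ is kicked at Poissonian times, with rate $\la>0$. At each kick it takes one of the other $Q-1$ colours, uniformly at random. Bond $j$ carries a domain wall of energy $1$ if $s_j\neq s_{j+1}$. The bulk moves never raise the energy. Two walls that meet either annihilate, dissipating two units, or coalesce, dissipating one.

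The injected energy $\Pi_t$ is the sum of the energy changes produced by the kicks in $[0,t]$. We write
\begin{equation}
Z_t(\al)=\lan e^{\al\Pi_t}\ran,\qquad \La=\frac{\la Q}{Q-1},\qquad r=1-\frac2Q .
\end{equation}
A state is \emph{ordered} if all spins are equal. The model of \cite{FP08} is $Q=2$, $a_j=2q$, $b_j=2p$, with $p+q=1$.

\section{The mean injected power}\label{mean}

Trace the colour of $s_1$ backwards in time through the copying events. Its ancestor is a random walker that starts at $1$, steps left at rate $a_j$ and right at rate $b_j$. Let $\tau\leq\infty$ be the time it takes to reach $0$. Let $h$ be the density of $\tau$, $F(u)=\Prob(\tau\leq u)$, and $\phi(s)=\int_0^\infty e^{-su}h(u)\,du$.

We recall the spectral form of $\phi$ \cite{KM}. One has $h(u)=a_1(e^{uW})_{11}$, where $W$ is the tridiagonal matrix on the sites $j\geq1$ with
\begin{equation}
W_{j,j-1}=a_j,\qquad W_{jj}=-a_j-b_j,\qquad W_{j,j+1}=b_j .
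\end{equation}
The entries $(W^n)_{11}$ do not change if both $W_{j,j+1}$ and $W_{j+1,j}$ are replaced by $\sqrt{b_ja_{j+1}}$. The resulting symmetric matrix has its spectrum in $[-4R,0]$. Hence $h(u)=a_1\int e^{-\ka u}\nu(d\ka)$ for a probability measure $\nu$ on $[0,4R]$. With $\mu=a_1\nu/\ka$,
\begin{equation}\label{spec}
\phi(s)=\int\frac{\ka}{\ka+s}\,\mu(d\ka),\qquad \int\mu(d\ka)=\Prob(\tau<\infty)\leq1 .
\end{equation}

The boundary spin forgets its colour at rate $\La$. At long times, therefore, $\Prob(s_0=s_1)=1/Q+(1-1/Q)\phi(\La)$. A kick injects one unit if $s_0=s_1$, and otherwise removes one unit with probability $1/(Q-1)$. The mean power is thus
\begin{equation}\label{meanpower}
\lan\eps\ran=\la\,\phi(\La).
\end{equation}

\section{The large deviations of the injected power}\label{ldf}

The function $\phi$ determines all the fluctuations as well. With $\phi=\phi(i\om)$, define
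\begin{equation}\label{UV}
U(\om)=2\,\frac{\La^2\re\phi-r\La\om\im\phi}{\La^2+\om^2},\qquad
V(\om)=\La^2\,\frac{r^2|\phi|^2+(1-r^2)\re\phi}{\La^2+\om^2}.
\end{equation}

\begin{theorem}\label{T1}
For every $Q\geq2$ and every real $\al$, $t^{-1}\log Z_t(\al)$ converges as $t\to\infty$ to
\begin{equation}\label{g}
\boxed{\,g(\al)=\frac1{2\pi}\int_0^\infty d\om\,\log\left[1+(e^\al-1)U(\om)+(e^\al-1)^2V(\om)\right]}
\end{equation}
uniformly over all initial states and all rates bounded by $R$. For every initial distribution, $\Pi_t/t$ obeys a large deviation principle with rate function $-f$, where $f(\eps)=\inf_\al\,[g(\al)-\al\eps]$. Moreover $f(\eps)=-\infty$ for $\eps<0$.
\end{theorem}

By uniformity, the limits of long time and large size commute. The last statement answers, for the half line, the question raised in \cite{FP07}: no initial distribution produces a tail at negative power.

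For $Q=2$ one has $r=0$, and \eqref{g} becomes
\begin{equation}\label{gIsing}
g(\al)=\frac1{2\pi}\int_0^\infty d\om\,\log\left[1+(e^{2\al}-1)T(\om)\right],\qquad
T(\om)=\frac{4\la^2}{4\la^2+\om^2}\re\phi(i\om).
\end{equation}
For the homogeneous chain, $2p\phi+2q/\phi=s+2$, so that
\[
\phi(s)=\frac{4q}{s+2+\sqrt{(s+2)^2-16pq}} .
\]
The real part of the equation at $s=i\om$ gives $\re\phi=1/[p(1+\psi)]$, with $\psi=q/(p|\phi|^2)$. Setting $\om=4y$ in \eqref{gIsing} then gives the main formula of \cite{FP08}. The same $\phi$ in \eqref{g} solves the drifted Potts chain.

A check for general $Q$ is the case $b_1=0$, where $\phi=a_1/(a_1+s)$. The integral gives $2g=\sqrt{(\La+a_1)^2+4\la a_1(e^\al-1)}-\La-a_1$. This agrees with the top eigenvalue of the two-state problem for bond $0$.

We now turn to finite times, and set $w=e^{2\al}-1$. In the next result the kicks need not be random.

\begin{theorem}\label{T2}
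Let $Q=2$, start from an ordered state, and flip $s_0$ at prescribed times $t_1<\dots<t_n$. Let $K$ be the antisymmetric matrix with $K_{jk}=1+wF(t_k-t_j)$ for $j<k\leq n$. If $n$ is odd, add a last row and column with $K_{j,n+1}=e^\al$. Then the total injected energy satisfies
\begin{equation}\label{pf}
\lan e^{\al\Pi}\ran=\Pf K .
\end{equation}
For periodic flips, $t_j=j\Delta$ and $n=2m$, this equals
\begin{equation}\label{per}
\det\left[\delta_{jk}+w(\Theta_{j-k}+\Theta_{j+k-1})\right]_{j,k=1}^m,\qquad
\Theta_d=\int\tanh\frac{\ka\Delta}2\,e^{-\ka\Delta|d|}\,\mu(d\ka).
\end{equation}
In that case $(n\Delta)^{-1}\log\lan e^{\al\Pi}\ran$ converges to
\begin{equation}\label{gper}
\frac1{2\pi\Delta}\int_0^\pi d\vartheta\,\log[1+wT_\Delta(\vartheta)],\qquad
T_\Delta(\vartheta)=\int\frac{\cosh\ka\Delta-1}{\cosh\ka\Delta-\cos\vartheta}\,\mu(d\ka).
\end{equation}
\end{theorem}

For Poissonian flips the average over the flip times can be done exactly. Let $\om_k=k\pi/t$ and $\psi_k(u)=\sqrt{2/t}\,\sin\om_ku$ for $k\geq1$. Let $\Phi$ be the operator on $L^2[0,t]$ with kernel $\frac12h(|u-u'|)$, and put
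\begin{equation}
\Phi_{kl}=\lan\psi_k,\Phi\psi_l\ran,\qquad
\cT_{kl}=\frac{4\la^2\,\Phi_{kl}}{\sqrt{(4\la^2+\om_k^2)(4\la^2+\om_l^2)}} .
\end{equation}
The $\Phi_{kl}$ are given explicitly in \eqref{Phikl}. We call $\cT_{\rm odd}$ and $\cT_{\rm even}$ the restrictions of $\cT$ to odd and to even indices.

\begin{theorem}\label{T3}
Let $Q=2$ and start from an ordered state. Then $\cT$ is of trace class, $0\leq\cT\leq1$, and for every $t>0$
\begin{equation}\label{finite}
Z_t(\al)=\frac{1+e^{-2\la t}}2\det(1+w\cT_{\rm odd})+\frac{1-e^{-2\la t}}2\,e^\al\det(1+w\cT_{\rm even}).
\end{equation}
For all $t$, all $\la$ and all rates,
\begin{equation}\label{error}
\left|\log Z_t(\al)-t\,g(\al)\right|\leq|\al|+\tfrac12\left(e^{2|\al|}-1\right).
\end{equation}
\end{theorem}

No relaxation time appears in \eqref{error}. The correction to the long-time formula is bounded even when the bulk is gapless, as for $p=1/2$, or strongly disordered.

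\section{Discussion and comparison with the Bernoulli model}\label{disc}

In \cite{FP08} the injection is modelled by identical independent trials, with three parameters fitted to three cumulants. Equation \eqref{finite} shows that a version of this picture is exact. Its two terms correspond to even and odd $\Pi_t$, and each determinant is a product of factors $1-z+ze^{2\al}$ with $z\in[0,1]$. So, \emph{given the parity of $\Pi_t$, the variable $\lfloor\Pi_t/2\rfloor$ has the law of a sum of independent Bernoulli variables}. Their success probabilities are the eigenvalues of $\cT_{\rm odd}$ or $\cT_{\rm even}$. The determinant \eqref{per} has the same structure.

The exact trials differ from the fitted ones in two ways. Each success carries two domain walls, and the trials are not identical. At long times there is one trial for each frequency interval $2\pi/t$, with success probability $T(\om)$. This is the structure of the Levitov--Lesovik formula for electrons \cite{LL,AI}, with $T$ as the transmission coefficient.

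The regularities seen in the plots of \cite{FP08} turn out to hold for every chain.

\begin{theorem}\label{T4}
For all rates and all $\la$,
\begin{equation}\label{fano}
\frac{Q+1}{2Q}\leq\frac{g''(0)}{g'(0)}<\frac{Q+2}Q ,
\end{equation}
and both constants are optimal. For $Q=2$ one also has $g'''(0)>g'(0)/4$.
\end{theorem}

For Ising spins the ratio $g'(0)/g''(0)$, which is the quantity plotted in \cite{FP08}, thus lies in $(1/2,4/3]$. The value $4/3$ is reached at $p=0$, $\la=1$. The tilt $\chi=g'''(0)g'(0)/g''(0)^2$ is always positive. We do not prove the narrower range $0.6\leq\chi\leq1$ observed there for homogeneous chains.

\section{Conclusion}

The ldf of the power injected into a zero-temperature Potts chain is an explicit functional of one first-passage law. It is the same for all initial states. For Ising spins and an ordered start, the distribution is also known at every finite time and for every flipping protocol. We have not extended the finite-time formulas or the sign of the skewness to $Q>2$. Another open problem is the average of \eqref{pf} over a general renewal process of flips.

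\section{Appendix: fermionic and probabilistic approach to the injected energy}\label{app}

We write $x=e^\al$ and $y=x-1$. Until section \ref{infinite} the chain is finite: $s_N$ is fixed, $a_j,b_j>0$ for $1\leq j<N$, and the initial state is ordered.

\subsection{From Potts walls to free fermions}

Describe a configuration by the increments $s_{j+1}-s_j$ modulo $Q$, for $0\leq j<N$. A copying event adds one increment to a neighbouring one and resets the first to zero. A kick adds an independent uniform nonzero residue to the increment of bond $0$. The sum of two independent uniform nonzero residues is zero with probability $\theta=1/(Q-1)$, and is otherwise uniform and nonzero. Hence, given the history of the walls, the nonzero increments remain independent and uniform. The walls therefore form a Markov chain.

Give each bond the basis $|\circ\ran$ (empty), $|\bullet\ran$ (wall). Define a commutative product with unit $|\circ\ran$ by $|\bullet\ran\cdot|\bullet\ran=\theta|\circ\ran+(1-\theta)|\bullet\ran$. A move from one bond to its neighbour acts as $v\otimes v'\mapsto|\circ\ran\otimes(v\cdot v')$. The tilted generator is $H=L+\la(B-1)$, where $L$ generates the bulk moves and $B$ acts on bond $0$:
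\[
B|\circ\ran=x|\bullet\ran,\qquad B|\bullet\ran=\theta x^{-1}|\circ\ran+(1-\theta)|\bullet\ran .
\]
The matrix $H$ is irreducible, with nonnegative off-diagonal entries. By the Perron--Frobenius theorem, $\lim t^{-1}\log Z_t$ is the largest real part of its eigenvalues.

As in \cite{KPWH,HOS}, change basis on each bond by $|\circ\ran=|0\ran$ and $|\bullet\ran=\frac{1-\theta}2|0\ran+\frac{1+\theta}2|1\ran$. Then $|1\ran\cdot|1\ran=|0\ran$, so in the new basis $L$ describes pure annihilation. Let $n_j$ be the occupation number in this basis, and set
\[
c_j=\prod_{k<j}(-1)^{n_k}\,\sigma_j^-,\qquad e_j=c_j^\dag+c_j,\qquad f_j=c_j^\dag-c_j,\qquad \zeta_j=e_j-f_{j-1},
\]
where $\sigma^-=|0\ran\lan1|$. The generators of a move to the right and of a move to the left are $\sigma_j^x\sigma_{j-1}^--n_{j-1}=\zeta_jc_{j-1}$ and $\sigma_{j-1}^x\sigma_j^--n_j=-\zeta_jc_j$. Thus
\begin{equation}\label{L}
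L=\sum_{j=1}^{N-1}\zeta_jJ_j,\qquad J_j=a_jc_{j-1}-b_jc_j .
\end{equation}
The boundary term follows from $B|0\ran=x|\bullet\ran$, $\operatorname{tr}B=1-\theta$ and $\det B=-\theta$. Since $\La=\la(1+\theta)$ and $r=(1-\theta)/(1+\theta)$, it reads
\begin{gather}
\la(B-1)=-\frac\La2+m_0\left(n_0-\tfrac12\right)+m_+c_0^\dag+m_-c_0,\\
m_0=-\La ry,\qquad m_+=\frac{\La x}2,\qquad m_+m_-=\frac{\La^2}4(1-r^2y^2).\label{m}
\end{gather}

Let $\cV$ be the span of the $c_j$ and $c_j^\dag$, and let $P=\prod_j(-1)^{n_j}$. The $2N+1$ operators $iPe_j$, $Pf_j$, $P$ anticommute and square to $1$. Up to a constant, $H$ is a combination of products of two distinct ones. It is therefore a constant plus an element of $so(2N+1,\mathbb C)$ in the spin representation. The constant is
\[
2^{-N}\operatorname{tr}H=-\frac\La2-\frac12\sum_{j=1}^{N-1}(a_j+b_j)=-\frac\La2-\frac12\sum_{k=1}^{N-1}\ka_k ,
\]
where the $-\ka_k<0$ are the eigenvalues of $W$ restricted to the sites $1,\dots,N-1$.

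We use the standard description of the spin weights \cite{FH}. If the commutator $[H,\cdot\,]$ has the eigenvalues $0,\pm\epsilon_1,\dots,\pm\epsilon_N$ on $P\cV\oplus\mathbb CP$, then the eigenvalues of $H$ are $2^{-N}\operatorname{tr}H+\frac12\sum_k\pm\epsilon_k$, with all choices of signs. By continuity this does not require $H$ to be diagonalizable. Hence
\begin{equation}\label{top}
\lim_{t\to\infty}\frac{\log Z_t}t=\frac12\left(\sum_{k=1}^N|\re\epsilon_k|-\La-\sum_{k=1}^{N-1}\ka_k\right).
\end{equation}

\subsection{The characteristic polynomial}

Let $X=[L,\cdot\,]$ act on $\cV$. By \eqref{L}, $Xv=\sum_j(\zeta_j\{J_j,v\}-\{\zeta_j,v\}J_j)$. The anticommutators we need are
\[
\{\zeta_j,\zeta_k\}=\{\zeta_j,e_0\}=0,\qquad\{J_j,e_0\}=a_1\delta_{j1},\qquad\{J_j,\zeta_k\}=W_{jk}.
\]
They give
\begin{equation}\label{X}
Xe_0=a_1\zeta_1,\qquad X\zeta_k=\sum_j\zeta_jW_{jk}.
\end{equation}
The span of the $c_j$ is invariant under $X$, and $e_0,\zeta_1,\dots,\zeta_{N-1}$ form a basis of the quotient. The anticommutator puts these two spaces in duality, and $\{v,Xv'\}=-\{Xv,v'\}$. Therefore $\det(s-X)=s^2\prod_k(s^2-\ka_k^2)$.

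From \eqref{X},
\[
(s-X)^{-1}e_0=\frac1s\Big(e_0+\sum_j\phi_j\zeta_j\Big),\qquad\phi_j=a_1[(s-W)^{-1}]_{j1},\qquad\phi_1=\phi(s).
\]
Write $G_s(v,v')=\{v,(s-X)^{-1}v'\}$. Then $G_s(e_0,e_0)=2/s$, $G_s(c_0,e_0)=(1-\phi(s))/s$ and $G_s(c_0,c_0)=0$. Also $G_s(v,v')=-G_{-s}(v',v)$. Using $c_0^\dag=e_0-c_0$ we find
\begin{gather*}
\gamma\equiv G_s(c_0,c_0^\dag)=\frac{1-\phi(s)}s,\qquad
\tilde\gamma\equiv G_s(c_0^\dag,c_0)=\frac{1-\phi(-s)}s,\\
\beta\equiv G_s(c_0^\dag,c_0^\dag)=\frac{\phi(s)+\phi(-s)}s .
\end{gather*}
These identities replace the explicit sums over minors of \cite{FP08}, which required homogeneous rates.

Now consider $P(v+\xi)$ with $v\in\cV$ and $\xi\in\mathbb C$. Put $A=\{c_0,v\}$ and $A'=\{c_0^\dag,v\}$. The commutator with $H$ acts as
\[
(v,\xi)\mapsto\left(Xv+(m_0A-2m_+\xi)c_0^\dag-(m_0A'+2m_-\xi)c_0,\ -m_-A-m_+A'\right).
\]
This is $X\oplus0$ plus a perturbation that depends only on the three numbers $A,A',\xi$. The ratio of the two characteristic polynomials is thus a $3\times3$ determinant:
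\begin{align*}
\frac{\prod_k(s^2-\epsilon_k^2)}{s^2\prod_k(s^2-\ka_k^2)}
&=\begin{vmatrix}1-m_0\gamma&0&2m_+\gamma\\-m_0\beta&1+m_0\tilde\gamma&2m_+\beta+2m_-\tilde\gamma\\m_-/s&m_+/s&1\end{vmatrix}\\
&=(1-m_0\gamma)(1+m_0\tilde\gamma)-\frac2s\left[m_+^2\beta+m_+m_-(\gamma+\tilde\gamma)\right].
\end{align*}
Set $s=i\om$, insert \eqref{m} and multiply by $\om^2$. With $\phi=\phi(i\om)$,
\begin{equation}\label{char}
\frac{\prod_k(\om^2+\epsilon_k^2)}{\prod_k(\om^2+\ka_k^2)}
=|i\om+\La ry(1-\phi)|^2+\La^2\left[x^2\re\phi+(1-r^2y^2)(1-\re\phi)\right].
\end{equation}
Expanding in powers of $y$ shows that the right side is $(\La^2+\om^2)D(\om)$, where $D=1+yU+y^2V$.

\subsection{The integral formula for $g$}

For every complex $z$ one has $\int_0^\infty\log|1+z^2/\om^2|\,d\om=\pi|\re z|$. Apply this to each factor of $D$ given by \eqref{char}. It follows that $(2\pi)^{-1}\int_0^\infty\log|D|\,d\om$ equals \eqref{top}.

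By \eqref{spec}, any chain satisfies
\begin{equation}\label{phib}
|\phi|^2\leq\re\phi\leq1,\qquad0\leq-\om\im\phi\leq a_1 ,
\end{equation}
where the first inequality is Cauchy--Schwarz. So $U$ and $V$ are nonnegative and $O((1+\om^2)^{-1})$, uniformly in the rates. For $y\geq0$ we have $D\geq1$. For $-1<y<0$, the right side of \eqref{char} is at least $\La^2\min(x^2,1-r^2)$. Hence $D>0$, which proves \eqref{g} for our finite chains.

These bounds have three further consequences for any chain. At fixed $\al$, $|\log D|$ has an integrable bound independent of the rates. The integral \eqref{g} is differentiable in $\al$ on the whole line. It is bounded above for $\al\leq0$.

\subsection{Infinite chains and arbitrary initial states}\label{infinite}

Let $Z_t^\sigma$ be the generating function for the initial state $\sigma$. Below, $c$ and $C$ denote positive constants that depend only on $\al,\la,Q,R$.

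\begin{lemma}\label{mem}
There is a function $\eta(t)\to0$, depending only on $\al,\la,Q,R$, such that $|\log Z_t^\sigma-\log Z_t^{\sigma'}|\leq t\,\eta(t)$ for all $\sigma,\sigma'$.
\end{lemma}

The idea is that only $o(t)$ of the initial spins ever pass their colour to site $1$, and that each of them changes $Z_t$ by a bounded factor.

\emph{Step 1: randomizing $s_0$.} Let $\cK$ be the number of kicks in a time interval of length $l\geq1$. The energy they inject is at most $\cK$ in modulus. For any initial colour and any colour $b$,
\begin{equation}\label{doe}
c^l\leq\big\lan e^{\pm|\al|\cK}\,;\ s_0\text{ ends with colour }b\big\ran\leq C^l .
\end{equation}
The lower bound comes from histories with no kick or one kick.

Let $\bar Z_t^\sigma$ be the average of $Z_t^\sigma$ over the initial colour of $s_0$. The Markov property at time $1$ gives
\[
c\inf_\sigma\bar Z_t^\sigma\leq Z_{t+1}^{\sigma'}\leq C\sup_\sigma\bar Z_t^\sigma .
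\]
For the upper bound use $Z_t^\sigma\leq Q\bar Z_t^\sigma$. For the lower bound, require that site $1$ has no copying event in $[0,1]$. This has probability at least $e^{-2R}$ and makes the bulk independent of the kicks, so that \eqref{doe} applies. It is therefore enough to prove the lemma for $\bar Z$.

\emph{Step 2: renewals.} Condition on all copying events, which are independent of the kicks. The ancestral line of site $1$ at time $u$ either reaches site $0$, or arrives at time $0$ at some site $A(u)\geq1$. Lines cannot cross, so $A$ is nondecreasing where it is defined. Let $0=u_1<u_2<\dots<u_M\leq t$ be the times at which $A$ takes a new value.

Take $u\geq u_i$, before the next such time. If the line from $(1,u)$ has not reached site $0$ when it gets back to time $u_i$, it stays weakly to the right of the line from $(1,u_i)$. It then never reaches site $0$, and $A(u)=A(u_i)$. So $s_1(u)$ is either the initial colour of site $A(u_i)$, or the colour of $s_0$ at a time in $[u_i,u]$ fixed by the copying events.

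Remove from $(0,t]$ the windows $(u_i-1,u_i]$, $i\geq2$. Each remaining interval $I$ starts at some $u_i$ and contains no later one. The energy $\Pi(I)$ injected during $I$ thus depends only on the path of $s_0$ on $I$ and on one initial colour. By the symmetry between colours, the sum
\[
z_I=\sum_{b=1}^Q\big\lan e^{\al\Pi(I)}\,\big|\,s_0(u_i)=b,\ \text{copying events}\big\ran
\]
does not depend on that initial colour.

The removed set has length at most $M$. Apply \eqref{doe} to each of its components. Only a component that starts at time $0$ can be shorter than $1$, and there $s_0$ is already uniform. The conditional generating function $Y^\sigma$ therefore satisfies
\[
c^M\prod_Iz_I\leq Y^\sigma\leq C^M\prod_Iz_I .
\]
Also $e^{-\la t}\leq Y^\sigma\leq e^{Ct}$. Averaging over the copying events gives, for every integer $k$,
\begin{equation}\label{compare}
\bar Z_t^\sigma/\bar Z_t^{\sigma'}\leq C^k+e^{Ct}\,\Prob(M>k).
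\end{equation}

\emph{Step 3: renewals are rare.} For $j\geq1$, follow forwards in time the interface to the left of all descendants of the initial sites $>j$. It starts on bond $j$. From bond $l$ it steps right at rate $a_{l+1}$ and left at rate $b_l$. We stop it on bond $0$. These interfaces move independently until they meet, and then stay together. For $i\geq2$, the interface started on bond $A(u_i)-1$ is stopped exactly at time $u_i$.

If $M>k$, then some $k$ interfaces are stopped in order, at distinct times before $t$, and hence without having met. Let $\rho_j$ be the supremum over $[0,t]$ of the density of the stopping time of interface $j$. Comparing with independent interfaces,
\[
\Prob(M>k)\leq\sum_{j_1<\dots<j_k}\frac{t^k}{k!}\,\rho_{j_1}\cdots\rho_{j_k}\leq\frac{\big(t\sum_j\rho_j\big)^k}{(k!)^2}.
\]
To bound $\rho_j$, run the interface with a Poisson clock of rate $2R$, allowing null steps. The number of steps it needs is at least $j$ and is independent of the clock. Thus
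\[
\rho_j\leq2R\sup_{n\geq j-1,\ u\leq t}e^{-2Ru}\frac{(2Ru)^n}{n!}.
\]
By Stirling's bound this is at most $2R/\sqrt j$, and at most $2R\,2^{1-j}$ when $j-1\geq4eRt$. So $\sum_j\rho_j\leq C\sqrt t$ for $t\geq1$.

Fix $\delta>0$ and take $k=\lceil\delta t\rceil$. Then $\Prob(M>k)\leq\exp[-\frac\delta2t\log t+O(t)]$, and the last term of \eqref{compare} tends to zero. Since $\delta$ is arbitrary, the lemma follows.

\medskip
\emph{End of the proof of Theorem \ref{T1}.} Cut $[0,t]$ into blocks of length $l$ and a remainder. The Markov property and Lemma \ref{mem} give
\[
\left|t^{-1}\log Z_t^\sigma-l^{-1}\log Z_l^{\rm ordered}\right|\leq\eta(l)+Cl/t .
\]
So the limit $t\to\infty$ exists, is uniform in $\sigma$ and in the rates, and lies within $\eta(l)$ of $l^{-1}\log Z_l^{\rm ordered}$.

Approximate a given chain by fixing $s_N$ and raising to $R/N$ any smaller rate at the sites $j<N$. At fixed $l$, $Z_l^{\rm ordered}$ converges as $N\to\infty$, because the walls visit finitely many sites and $|\Pi_l|$ is bounded by the number of kicks. Since $\eta$ does not depend on $N$, the long-time limits converge too.

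The moments of $\nu$ also converge, and its support stays in $[0,4R]$. Hence $\phi(i\om)$ converges for $\om\neq0$, and dominated convergence gives \eqref{g}. As $g$ is finite and differentiable on $\mathbb R$, the G\"artner--Ellis theorem \cite{DZ} gives the large deviation principle. Finally $g$ is bounded above for $\al\leq0$, so $f=-\infty$ for $\eps<0$.

\subsection{Prescribed flips: proof of Theorem \ref{T2}}

For $Q=2$ the change of basis is trivial, and $B=xc_0^\dag+x^{-1}c_0$ belongs to $\cV$. By the approximation above we may take a finite chain. Let $\lan\Sigma|$ be the sum over all wall configurations, and $\lan\Sigma_e|$ its part with an even number of walls. Since $\lan\Sigma|L=0$ and $L$ annihilates the empty state $|\emptyset\ran$,
\[
\lan e^{\al\Pi}\ran=\lan\Sigma|B(t_n)\cdots B(t_1)|\emptyset\ran,\qquad B(u)=e^{-uL}Be^{uL}\in\cV .
\]
For even $n$ we may replace $\lan\Sigma|$ by $\lan\Sigma_e|$, and for odd $n$ by $\lan\Sigma_e|e_0$.

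Both $\lan\Sigma|e_j$ and $\lan\Sigma|f_{j-1}$ equal $\lan\Sigma|\prod_{k<j}(-1)^{n_k}$. Hence $\lan\Sigma_e|$ is annihilated by $\zeta_1,\dots,\zeta_{N-1}$ and by $e_0+f_{N-1}$. These operators and the $c_j$ span $\cV$. Every element of $\cV$ is thus the sum of a part that annihilates $\lan\Sigma_e|$ and a part that annihilates $|\emptyset\ran$. Wick's theorem applies, and gives the Pfaffian of the pair averages.

The pair average of $e_0$ and $B(t_j)$ is $x$. That of $B(t_k)$ and $B(t_j)$ is the generating function for these two flips alone. With probability $F(t_k-t_j)$, the spin $s_1$ carries the new colour at time $t_k$, and then $\Pi=2$. Otherwise $\Pi=0$. The pair average is therefore $1+wF(t_k-t_j)$, which proves \eqref{pf}.

For periodic flips we use Gordon's reduction of a Toeplitz Pfaffian \cite{Go}. Let $S_{jk}=\sgn(k-j)$, so that $\Pf S=1$. Summing geometric series gives
\[
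\sum_{d'\in\mathbb Z}\Theta_{d'}\sgn(d-d')=\sgn(d)\,F(|d|\Delta).
\]
If a vector $v$ is antisymmetric under $j\to n+1-j$, its entries sum to zero. Then $Sv$, extended to $\mathbb Z$, vanishes outside $\{1,\dots,n\}$. Hence $Kv=(1+w\Theta)Sv$, where $\Theta$ is the $n\times n$ matrix $(\Theta_{j-k})$.

Both $K$ and $S$ exchange symmetric and antisymmetric vectors. The ratio of their Pfaffians is thus the ratio of the determinants of their off-diagonal blocks. This is the determinant of $1+w\Theta$ on symmetric vectors, which is \eqref{per}.

The symbol of $\Theta$ is $T_\Delta\in[0,1]$, so the matrix $(\Theta_{j-k}+\Theta_{j+k-1})$ has its spectrum in $[0,1]$. Its Hankel part has squared Hilbert--Schmidt norm at most $\sum_{d=1}^{2m}d\,\Theta_d^2=o(m)$, and so does not affect the limiting eigenvalue distribution. Szeg\H{o}'s first limit theorem gives \eqref{gper} along even $n$. One more flip changes $\log\lan e^{\al\Pi}\ran$ by at most $|\al|$.

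\subsection{Poissonian flips: proof of Theorem \ref{T3}}

For antisymmetric matrices $E,E'$ of the same size, we use the identity \cite{St,Ra}
\[
\Big(\sum_{|I|\text{ even}}\Pf E_I\,\Pf E'_I\Big)^2=\det(1+EE'^{\,T}),
\]
where $E_I$ is the principal submatrix on $I$. Suppose that an orthogonal involution anticommutes with $E$ and $E'$. The determinant then factorizes over its two eigenspaces, and the two factors are equal by transposition. The sum itself is thus $\det_+(1+EE'^{\,T})$, the determinant on the eigenspace $+1$.

Let $S$ and $K$ now be the operators on $L^2[0,t]$ with kernels $\sgn(u'-u)$ and $\sgn(u'-u)[1+wF(|u'-u|)]$. Take $E=\la K$ and $E'=\la S$. Add a last point $*$, with $E(u,*)=\la x$ and $E'(u,*)=\xi$. The involution is $u\to t-u$, with a sign $-1$ on $*$. Let $Z^{(0)}$ and $Z^{(1)}$ be the contributions to $Z_t$ of even and odd numbers of flips. By \eqref{pf},
\begin{equation}\label{detplus}
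e^{\la t}\big(Z^{(0)}+\xi Z^{(1)}\big)={\det}_+\left(1+\la^2KS^T+\la x\xi\,|\mathbf1\ran\lan\mathbf1|\right).
\end{equation}
Here $\mathbf1$ is the constant function, and the determinant is on functions symmetric about $t/2$. The passage from a grid to the continuum is justified because the kernels converge in Hilbert--Schmidt norm and $|\Pf K|\leq e^{n|\al|}$.

If $v$ is antisymmetric about $t/2$, then $Sv$ vanishes at both ends and outside $[0,t]$. On the real line, the convolution of $\frac12h(|u|)$ with $\sgn u$ is $\sgn(u)F(|u|)$. Hence $Kv=(1+w\Phi)Sv$. On symmetric functions we therefore have $KS^T=(1+w\Phi)SS^T$. Moreover $SS^Tv$ is the function that vanishes at $0$ and $t$ and has second derivative $-4v$.

\emph{Even number of flips.} Set $\xi=0$ and use the basis $\psi_k$, $k$ odd. Then $SS^T\psi_k=4\psi_k/\om_k^2$. Factoring out $\prod_{k\text{ odd}}(1+4\la^2/\om_k^2)=\cosh\la t$ leaves $\det(1+w\cT_{\rm odd})$.

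\emph{Odd number of flips.} The coefficient of $\xi$ in \eqref{detplus} is $\la xt$ times the determinant of $1+\la^2KS^T$ compressed to the symmetric functions orthogonal to $\mathbf1$. A basis of these is $\varphi_k=\sqrt{2/t}\cos\om_ku$, with $k\geq2$ even. One has $SS^T\varphi_l=4[\varphi_l-\varphi_l(0)]/\om_l^2$. This function vanishes at both ends, so $\Phi$ commutes with differentiation on it. Integration by parts gives
\[
\lan\varphi_k,\Phi[\varphi_l-\varphi_l(0)]\ran=\frac{\om_l}{\om_k}\,\Phi_{kl}.
\]
The compressed matrix is thus $\delta_{kl}(1+4\la^2/\om_k^2)+4\la^2w\Phi_{kl}/(\om_k\om_l)$. Factoring out $\prod_{k\text{ even}}(1+4\la^2/\om_k^2)=\sinh(\la t)/(\la t)$ leaves $\det(1+w\cT_{\rm even})$. This proves \eqref{finite}.

\emph{The error bound.} The operator $\Phi$ is the compression of the Fourier multiplier $\re\phi(i\om)\in[0,1]$, and its trace is $a_1t/2$. So $\cT$ is of trace class and $0\leq\cT\leq1$. For $k,l$ of equal parity, direct integration of the kernel $\frac\ka2e^{-\ka|u-u'|}$ gives
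\begin{equation}\label{Phikl}
\Phi_{kl}=\int\mu(d\ka)\left[\frac{\ka^2\,\delta_{kl}}{\ka^2+\om_k^2}+\frac{2\ka}t\,\frac{\big(1-(-1)^ke^{-\ka t}\big)\,\om_k\om_l}{(\ka^2+\om_k^2)(\ka^2+\om_l^2)}\right].
\end{equation}
The other entries vanish. The second term in the bracket is a positive semidefinite matrix. Its trace is
\[
\frac{\ka t}2-\sum_{k\geq1}\frac{\ka^2}{\ka^2+\om_k^2}=\frac{\ka t}2-\frac{\ka t\coth\ka t-1}2\leq\frac12 .
\]
Hence $\cT=\cT_0+\cT_1$, where $\cT_0=\operatorname{diag}T(\om_k)$, $\cT_1\geq0$ and $\operatorname{tr}\cT_1\leq\frac12$. In either parity sector, for $0\leq z\leq1$,
\[
\left|\partial_z\log\det[1+w(\cT_0+z\cT_1)]\right|\leq\frac{|w|\operatorname{tr}\cT_1}{\min(1,1+w)}\leq\frac{e^{2|\al|}-1}2 .
\]

It remains to treat $\cT_0$. For $\al\neq0$, the function $\Gamma(z)=(2\al)^{-1}\log[1+wT(2\pi z/t)]$ is nonincreasing, with values in $[0,1]$, and $tg=2\al\int_0^\infty\Gamma$. With $\cT_0$ in place of $\cT$, the logarithms of $\det(1+w\cT_{\rm odd})$ and of $e^\al\det(1+w\cT_{\rm even})$ become
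\[
2\al\sum_{j\geq1}\Gamma\left(j-\tfrac12\right)\qquad\text{and}\qquad2\al\Big[\tfrac12+\sum_{j\geq1}\Gamma(j)\Big].
\]
By monotonicity, both are within $|\al|$ of $tg$. The two weights in \eqref{finite} sum to $1$, and \eqref{error} follows.

\subsection{The cumulants: proof of Theorem \ref{T4}}

Write $\mathcal I[\,\cdot\,]=(2\pi)^{-1}\int_0^\infty d\om\,(\cdot)$ and $\ell=\La^2/(\La^2+\om^2)$. Let $\phi_\La=\phi(\La)$ and $\phi'_\La=\phi'(\La)$. We have $U=\re\Psi(i\om)$, where
\[
\Psi(s)=2\La\,\phi(s)\,\frac{\La+rs}{\La^2-s^2}.
\]
From \eqref{g} and \eqref{spec}, $g'(0)=\mathcal I[U]=\la\phi_\La$, in agreement with \eqref{meanpower}. Also $g''(0)=g'(0)+\mathcal I[2V-U^2]$.

Use $U^2=\frac12|\Psi|^2+\frac12\re\Psi^2$. Closing the contour in the right half plane, where the only pole is $s=\La$, gives $\mathcal I[\frac12\re\Psi^2]=-2\la^2\phi_\La\phi'_\La+\la\phi_\La^2/Q$. Next, $2V-\frac12|\Psi|^2=2(1-r^2)(\ell\re\phi-\ell^2|\phi|^2)$, with $1-r^2=4\la/(Q\La)$. Thus
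\begin{equation}\label{var}
g''(0)=\la\phi_\La+2\la^2\phi_\La\phi'_\La-\frac\la Q\phi_\La^2+\frac{8\la}{Q\La}\,\mathcal I\left[\ell\re\phi-\ell^2|\phi|^2\right].
\end{equation}
By \eqref{spec}, $\mathcal I[\ell\re\phi]=\La\phi_\La/4$. Dropping the negative terms of \eqref{var} gives the strict upper bound in \eqref{fano}.

For the lower bound, use $|\phi|^2\leq\re\phi$ and $\La\,\partial_\La\ell=2\ell(1-\ell)$. The last term of \eqref{var} is then at least
\[
\frac\la Q(\phi_\La+\La\phi'_\La)=\frac\la Q\int\frac{\ka^2}{(\ka+\La)^2}\,\mu(d\ka)\geq\frac\la Q\phi_\La^2 .
\]
Since $-\phi'_\La\leq1/(4\La)$, we get $g''(0)/g'(0)\geq1-\la/(2\La)=(Q+1)/(2Q)$.

Equality holds for $a_1=\La$, $b_1=0$, where $\mu$ is the unit mass at $\La$. The upper bound is approached for $a_2=b_2=0$, $a_1+b_1=1$ and $a_1\to0$. Indeed $\phi=a_1/(1+s)$ in that case, and the dropped terms are $O(a_1^2)$.

Finally let $Q=2$. By \eqref{gIsing}, $g'''(0)-g'(0)/4=8\,\mathcal I[p_3(T)]$, where $p_3(z)=\frac{15}{16}z-3z^2+2z^3$. Let $\Omega(z)$ be the length of $\{\om>0:T(\om)>z\}$. We must show that
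\begin{equation}\label{goal}
\int_0^\infty p_3(T)\,d\om=\int_0^1p_3'(z)\,\Omega(z)\,dz>0 .
\end{equation}

We compare $T$ with $(1+\om^2)^{-2}$, for which $\Omega$ is $\Omega_*(z)=(z^{-1/2}-1)^{1/2}$. By \eqref{spec} and the Cauchy--Schwarz inequality, $1/\re\phi(i\om)$ is concave in $\om^2$. So $T^{-1/2}$, a geometric mean of two concave functions, is concave in $\om^2$. It is at least $1$ at the origin. Hence $(T^{-1/2}-1)/\om^2$ is nonincreasing in $\om$, which means that $\Omega/\Omega_*$ is nonincreasing in $z$. This ratio is thus a positive superposition of indicators of intervals $(0,b)$. To prove \eqref{goal} it suffices to show that
\[
\mathcal M(b)=\int_0^bp_3'(z)\,\Omega_*(z)\,dz>0\qquad\text{for }0<b\leq1 .
\]
The derivative $p_3'$ is negative only between its roots $z_\pm=\frac12\pm\sqrt{3/32}$, so we need only check $b=z_+$. We have
\[
\mathcal M(1)=\frac{15}{16}\cdot\frac\pi4-3\cdot\frac{5\pi}{32}+2\cdot\frac{63\pi}{512}=\frac{3\pi}{256}>0.036 .
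\]
Since $z_+>0.8$, we have $\Omega_*<0.35$ on $[z_+,1]$. The convexity of $p_3'$ gives $\int_{z_+}^1p_3'\leq\frac12(1-z_+)p_3'(1)<0.1$. Therefore $\mathcal M(z_+)>0.036-0.035>0$, which completes the proof.

\end{document}
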